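\documentclass[11pt, oneside, a4paper]{article}
\usepackage{cite}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\In}{{\rm Inv}(G)}
\newcommand{\Cy}[1]{{\rm C}(#1)}
\newcommand{\rr}{\mathrel{\rho}}
\newcommand{\rs}{\mathrel{\sigma}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}

\begin{document}
\title{\Large\bf Congruences on graph inverse semigroups: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wang classified the congruences on the inverse semigroup of an arbitrary directed graph by triples of graph data. We give a short, self-contained proof of this theorem. The long case analysis in the original argument is replaced by one explicit action by partial bijections, in which an edge may prefix a letter to a word and rotates a circle. The action also gives a closed formula for every congruence.
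\end{abstract}

\section{Introduction and main results}

Graph inverse semigroups go back to a 1975 paper of Ash and Hall \cite{AshHall}. They generalize the polycyclic monoids, and they underlie Cohn path algebras, Leavitt path algebras and graph $C^\ast$-algebras (see \cite{JonesLawson, MeakinWang, MesyanMitchell}).

Throughout, $G = (V, E, r, s)$ is a directed graph with vertex set $V$, edge set $E$, and range and source maps $r, s : E \to V$. No finiteness or countability is assumed. The {\it index} of a vertex is the number of edges leaving it. The {\it graph inverse semigroup} $\In$ is presented, as a semigroup with zero, by generators $v \in V$ and $e, e^\ast$ $(e \in E)$ and by the relations
\begin{description}
\item[{\rm(GI1)}] $uv = \delta_{u,v} u$ for $u, v \in V$;
\item[{\rm(GI2)}] $s(e) e = e r(e) = e$ for $e \in E$;
\item[{\rm(GI3)}] $r(e) e^\ast = e^\ast s(e) = e^\ast$ for $e \in E$;
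\item[{\rm(CK1)}] $g^\ast e = \delta_{g,e} r(e)$ for $e, g \in E$.
\end{description}
For a {\it path} $\al = e_1 \cdots e_n$, where $r(e_i) = s(e_{i+1})$, we put $s(\al) = s(e_1)$, $r(\al) = r(e_n)$, $|\al| = n$ and $\al^\ast = e_n^\ast \cdots e_1^\ast$. Vertices count as paths of length $0$, with $v^\ast = v$. Thus $\al^\ast \al = r(\al)$. Each nonzero $x \in \In$ has the form $\al\be^\ast$ for paths $\al, \be$ with $r(\al) = r(\be)$, and the notation $\al\be^\ast$ will always include this condition. The semigroup $\In$ is inverse, the inverse of $x$ being $x^\ast = \be\al^\ast$, with $0^\ast = 0$. From the theory of inverse semigroups we use only two basic facts: idempotents commute, and $x \rr y$ implies $x^\ast \rr y^\ast$ for every congruence $\rho$ (see \cite[Section~5.1]{Howie}).

Mesyan and Mitchell \cite{MesyanMitchell} studied the congruence classes of vertices and determined when all congruences on $\In$ are Rees congruences. Wang \cite{Wang} then classified all congruences. His theorem is the starting point of later work on congruence lattices \cite{AMM, LuoWang, LuoWangWei} and is also used in \cite{ELM}. These papers quote the theorem, and we know of no proof other than the original one.

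The purpose of this paper is to give a simpler proof. We first recall the statement.

A set $H \subseteq V$ is {\it hereditary} if every edge with source in $H$ has range in $H$. For such $H$, the graph $G \setminus H$ has vertex set $V \setminus H$ and edge set $\{e \in E : r(e) \notin H\}$. A path $\al$ is {\it closed} if $s(\al) = r(\al)$. A {\it cycle} is a closed path of positive length whose edges have distinct sources. For $W \subseteq V$, we write $\Cy W$ for the set of cycles having all their vertices in $W$.

\begin{defn}
A {\it congruence pair} of $G$ is a pair $(W, f)$, where $W$ is a set of vertices of index one and $f : \Cy W \to \mathbb{Z}^+ \cup \{\infty\}$ takes equal values on cycles that are cyclic permutations of one another.
\end{defn}

\begin{defn}
A {\it congruence triple} of $G$ is a triple $(H, W, f)$, where $H \subseteq V$ is hereditary and $(W, f)$ is a congruence pair of $G \setminus H$. For $w \in W$, the only edge of $G \setminus H$ leaving $w$ is denoted by $e_w$.
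\end{defn}

To a congruence $\rho$ on $\In$ we attach $T(\rho) = (H, W, f)$, where
\begin{align*}
H & = \{v \in V : v \rr 0\}, \\
W & = \{s(e) : e \in E,\ r(e) \notin H,\ ee^\ast \rr s(e)\}, \\
f(c) & = \min\{m \in \mathbb{Z}^+ : c^m \rr s(c)\} \quad \mbox{for } c \in \Cy W,
\end{align*}
and $\min \emptyset = \infty$. The congruence $\rho$ is {\it special} if $H = \emptyset$. To a congruence triple $(H, W, f)$ we attach the congruence $\wp(H, W, f)$ generated by the pairs
\begin{equation} \label{Gens}
\begin{array}{ll}
(v, 0) & \mbox{for } v \in H, \\
(e_w e_w^\ast, w) & \mbox{for } w \in W, \\
(c^{f(c)}, s(c)) & \mbox{for } c \in \Cy W \mbox{ with } f(c) < \infty.
\end{array}
\end{equation}

\begin{thm}[{\cite[Theorem~1.3]{Wang}}] \label{Main1}
If each congruence pair $(W, f)$ of $G$ is identified with $(\emptyset, W, f)$, then $T$ and $\wp$ are mutually inverse bijections between the special congruences on $\In$ and the congruence pairs of $G$.
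\end{thm}

This is the case $H = \emptyset$ of the next theorem, which we shall prove directly.

\begin{thm}[{\cite[Theorem~1.4]{Wang}}] \label{Main2}
For every graph $G$, the maps $T$ and $\wp$ are mutually inverse bijections between the congruences on $\In$ and the congruence triples of $G$.
\end{thm}

\begin{cor}[{\cite[Corollary~1.5]{Wang}}] \label{Noetherian}
If $G$ is finite, then every ascending chain of congruences on $\In$ is eventually constant.
\end{cor}

The main difficulty is to show that the pairs \eqref{Gens} force no unintended identifications. In \cite[Lemma~2.14]{Wang} this is done by an induction on sequences of elementary transitions, with three levels of cases. We never examine such sequences. Instead we write down an action of $\In$ whose kernel has the prescribed triple. The other half of the theorem then shows that this kernel is $\wp(H, W, f)$.

Actions of the kind we use are known for graph algebras as branching systems. We take the idea from Gon\c{c}alves and Royer \cite{GR}; a version for relative Cohn path algebras is in \cite{GG}. Rotations along cycles appear in those papers and in \cite[Proposition~3.2]{GLR}, where they control faithfulness. Prefixing letters to words is the usual action of a polycyclic monoid \cite[Section~9.3]{Lawson}. What we add is a single formula that realizes every congruence triple. Our proof of the other half streamlines \cite[Lemma~2.10 and Proposition~2.11]{Wang} and the reduction to vertices in \cite[Proposition~8]{MesyanMitchell}. None of the results mentioned in this paragraph is assumed.

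\section{Proof of the main results}

Given a congruence triple $(H, W, f)$, call a path a {\it $W$-path} if each of its edges is $e_w$ for some $w \in W$. Such a path follows the orbit of its source under the partial map $w \mapsto r(e_w)$, so it is determined by its source and its length. The cycles in $\Cy W$ are the $W$-paths that go once around a periodic orbit. Hence:
\begin{description}
\item[{\rm(P1)}] of two $W$-paths with the same source, one is an initial segment of the other;
\item[{\rm(P2)}] a closed $W$-path of positive length is a power of a cycle in $\Cy W$;
\item[{\rm(P3)}] two cycles in $\Cy W$ that share an edge differ by a cyclic permutation.
\end{description}

We first show that a congruence can be recovered from its triple. Fix a congruence $\rho$ on $\In$ and write $T(\rho) = (H, W, f)$.

\begin{lem} \label{IsTriple}
$(H, W, f)$ is a congruence triple, and $\sigma := \wp(H, W, f)$ is contained in $\rho$.
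\end{lem}

\begin{proof}
Since $r(e) = e^\ast s(e) e$, the set $H$ is hereditary. In particular, $W \cap H = \emptyset$. If $ee^\ast \rr s(e)$ and $g \neq e$ is another edge leaving $s(e)$, then
$$
r(g) = g^\ast s(e) g \rr g^\ast e e^\ast g = 0.
$$
So every $w \in W$ has index one in $G \setminus H$, and $e_w e_w^\ast \rr w$. If $c = \mu\nu$ is a cycle and $c^m \rr s(c)$, then $(\nu\mu)^m = \mu^\ast c^m \mu \rr \mu^\ast \mu = s(\nu\mu)$. By symmetry, $f$ is invariant under cyclic permutations. Finally, all the pairs \eqref{Gens} lie in $\rho$.
\end{proof}

\begin{lem} \label{Vertex}
If $x \in \In$, $v \in V$ and $x \rr v$, then $x \rs v$.
\end{lem}

\begin{proof}
If $\al\be^\ast \rr 0$, then $r(\al) = \al^\ast(\al\be^\ast)\be$ lies in $H$, and so $\al\be^\ast = \al\, r(\al) \be^\ast \rs 0$. Thus for $v \in H$ we have $x \rs 0 \rs v$.

Let $v \notin H$. Then $x$ and $vxv$ are not $\rho$-related to $0$, so $x = \al\be^\ast$ with $s(\al) = s(\be) = v$. Consider an edge $e$ of $\al$, say $\al = \mu e \nu$. We have $r(e) \notin H$, as otherwise $x \rr 0$. Moreover,
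$$
s(e) = \mu^\ast v \mu \rr \mu^\ast x \mu = e \nu \be^\ast \mu.
$$
Left multiplication by $ee^\ast$ fixes the last term and turns the first into $ee^\ast$. Hence $ee^\ast \rr s(e)$, and $s(e) \in W$. This shows that $\al$ is a $W$-path. So is $\be$, because $x^\ast \rr v$.

Replacing $x$ by $x^\ast$ if necessary, we may assume by (P1) that $\al = \be\ga$. Then $\ga$ is a closed $W$-path, and $\ga = \be^\ast x \be \rr \be^\ast v \be = r(\be)$. We claim that $\ga \rs r(\be)$. This is trivial if $|\ga| = 0$. Otherwise (P2) gives $\ga = c^m$ with $c \in \Cy W$ and $m \geq 1$. Since $c^m \rr s(c)$, the value $f(c)$ is finite, and by its minimality and division with remainder it divides $m$. So the claim follows from $c^{f(c)} \rs s(c)$. Therefore
$$
x = \be\ga\be^\ast \rs \be\be^\ast \rs v,
$$
where the last step deletes the edges of $\be$, from last to first, using $e_w e_w^\ast \rs w$.
\end{proof}

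\begin{prop} \label{Recover}
$\wp(T(\rho)) = \rho$.
\end{prop}

\begin{proof}
By Lemma~\ref{IsTriple} it suffices to show that $x \rr y$ implies $x \rs y$. Consider the idempotents $p = xx^\ast$, $q = x^\ast x$, $p' = yy^\ast$ and $q' = y^\ast y$. If $x = \al\be^\ast$, then $\al^\ast y \be \rr \al^\ast x \be = r(\al)$, so $\al^\ast y \be \rs r(\al)$ by Lemma~\ref{Vertex}. Multiplying by $\al$ on the left and $\be^\ast$ on the right gives $pyq \rs x$. This also holds if $x = 0$. By symmetry $p'xq' \rs y$. Since idempotents commute and $pxq = x$,
\[
x \rs pyq \rs pp'xq'q = p'(pxq)q' = p'xq' \rs y. \qedhere
\]
\end{proof}

It remains to show that every triple occurs. Let $(H, W, f)$ now be an arbitrary congruence triple. Let $\Omega$ be the set of all finite words over the alphabet $E$, including the empty word; these words need not be paths. Give each edge $e$ a {\it label} $\hat e \in \Omega$ and an {\it angle} $\theta(e) \in \mathbb{R}$ by
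\begin{align*}
\hat e & = \begin{cases} \mbox{the empty word} & \mbox{if } s(e) \in W, \\ e & \mbox{otherwise,} \end{cases} \\
\theta(e) & = \begin{cases} 1/(|c| f(c)) & \mbox{if $e$ lies on some $c \in \Cy W$ with $f(c) < \infty$,} \\ \sqrt2 & \mbox{otherwise.} \end{cases}
\end{align*}
The angle is well defined by (P3). Put
$$
X = (V \setminus H) \times \Omega \times \mathbb{R}/\mathbb{Z}.
$$
For $v \in V$, let $X_v$ be the set of points of $X$ with first coordinate $v$, and let $\pi(v)$ be the identity map of $X_v$. For $e \in E$, define an injection
\begin{equation} \label{Action}
\pi(e) : X_{r(e)} \to X_{s(e)}, \qquad (r(e), \omega, t) \mapsto (s(e),\ \hat e \omega,\ t + \theta(e)).
\end{equation}
If $r(e) \in H$, this is the empty map. If $r(e) \notin H$, then $s(e) \notin H$ by heredity, so the formula makes sense. Let $\pi(e^\ast) = \pi(e)^{-1}$. We regard these maps as elements of the semigroup $I(X)$ of partial bijections of $X$, composed from right to left, whose zero is the empty map.

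\begin{prop} \label{Realize}
The map $\pi$ extends to a zero-preserving homomorphism $\In \to I(X)$. Its kernel $\kappa = \{(x, y) : \pi(x) = \pi(y)\}$ satisfies $T(\kappa) = (H, W, f)$.
\end{prop}

\begin{proof}
The sets $X_v$ are pairwise disjoint, and $\pi(e)$ injects $X_{r(e)}$ into $X_{s(e)}$. This gives (GI1)--(GI3) and the case $g = e$ of (CK1). The remaining case says that $\pi(e)$ and $\pi(g)$ have disjoint images when $e \neq g$. If the images had a common point, then $e$ and $g$ would be two edges of $G \setminus H$ with the same source. That source would lie outside $W$, so the word of the common point would begin with both $e$ and $g$, which is impossible. Thus $\pi$ extends.

We read off the three components of $T(\kappa)$. First, $\pi(v)$ is empty exactly when $v \in H$.

Second, let $r(e) \notin H$. As $\pi(ee^\ast)$ is the identity on the image of $\pi(e)$, it equals $\pi(s(e))$ exactly when \eqref{Action} is surjective. This happens exactly when $\hat e$ is empty, that is, when $s(e) \in W$. Every $w \in W$ is the source of such an edge, so the second component is $W$.

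Third, for $c \in \Cy W$ the map $\pi(c)$ has domain $X_{s(c)}$ and changes only the last coordinate. It adds $1/f(c)$ if $f(c) < \infty$, and the irrational number $|c|\sqrt2$ otherwise. In both cases it is a permutation of $X_{s(c)}$ of order $f(c)$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{Main1} and \ref{Main2}]
By Lemma~\ref{IsTriple} and Proposition~\ref{Realize}, $T$ maps the set of congruences onto the set of congruence triples. By Proposition~\ref{Recover}, $\wp$ is a left inverse of $T$. Hence $T$ is a bijection with inverse $\wp$. By definition, the special congruences are those whose triples have $H = \emptyset$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Noetherian}]
Let $\rho_1 \subseteq \rho_2 \subseteq \cdots$ and $T(\rho_n) = (H_n, W_n, f_n)$. The sets $H_n$ increase, so they are eventually constant. From then on the sets $W_n$ increase, so they too become constant. After that, for each of the finitely many cycles $c \in \Cy{W_n}$, the values $f_n(c)$ are non-increasing in the well-ordered set $\mathbb{Z}^+ \cup \{\infty\}$. So $T(\rho_n)$ is eventually constant, and therefore so is $\rho_n$.
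\end{proof}

\section{Some other applications}

Our proof also tells us when two given elements are congruent. For a path $\al = e_1 \cdots e_n$ put $\hat\al = \hat e_1 \cdots \hat e_n$ and $\theta(\al) = \theta(e_1) + \cdots + \theta(e_n)$; a vertex has empty label and angle $0$. When $H = \emptyset$, $W$ contains every vertex of index one and $f \equiv \infty$, the quotient below is the Leavitt inverse semigroup of $G$, for which a normal form was found by Meakin and Wang \cite{MeakinWang}.

\begin{cor}
Let $\rho$ be a congruence with triple $(H, W, f)$. Then $\pi$ induces an embedding of $\In/\rho$ in $I(X)$. The $\rho$-class of $0$ consists of $0$ and all $\al\be^\ast$ with $r(\al) \in H$. Two elements outside this class are $\rho$-related if and only if they have the same image under
$$
\al\be^\ast \mapsto \bigl(s(\al),\ \hat\al,\ s(\be),\ \hat\be,\ \theta(\al) - \theta(\be) + \mathbb{Z}\bigr).
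$$
\end{cor}

\begin{proof}
Since $T(\kappa) = T(\rho)$, we have $\kappa = \rho$. If $r(\al) \in H$, then $\pi(\al\be^\ast)$ is empty. Otherwise, by \eqref{Action}, it is the nonempty map
$$
(s(\be), \hat\be\omega, t) \mapsto (s(\al),\ \hat\al\omega,\ t + \theta(\al) - \theta(\be)) \qquad (\omega \in \Omega,\ t \in \mathbb{R}/\mathbb{Z}).
$$
The five entries determine this map. Conversely, its domain determines $s(\be)$ and $\hat\be$, and its value at $(s(\be), \hat\be, 0)$ determines the other three.
\end{proof}

We can also recover the description of inclusion due to Luo and Wang \cite{LuoWang}; the ``only if'' part is already in \cite{Wang}. Here every element of $\mathbb{Z}^+ \cup \{\infty\}$ divides $\infty$, and $\infty$ divides only itself.

\begin{cor}
Let $T(\rho_i) = (H_i, W_i, f_i)$ for $i = 1, 2$. Then $\rho_1 \subseteq \rho_2$ if and only if $H_1 \subseteq H_2$, $W_1 \setminus H_2 \subseteq W_2$, and $f_2(c) \mid f_1(c)$ for all $c \in \Cy{W_1} \cap \Cy{W_2}$.
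\end{cor}

\begin{proof}
We test whether the generators \eqref{Gens} of $\rho_1$ lie in $\rho_2$. For the first kind the condition is $H_1 \subseteq H_2$, which we now assume.

Let $w \in W_1$, and let $e$ be its edge in $G \setminus H_1$. If $w \in H_2$, then $ee^\ast$ and $w$ are both $\rho_2$-related to $0$. If $w \notin H_2$, then $(ee^\ast, w) \in \rho_2$ forces $r(e) \notin H_2$, and so $w \in W_2$. Conversely, if $w \in W_2$, then its edge in $G \setminus H_2$ must be $e$, so $(ee^\ast, w) \in \rho_2$. For the second kind the condition is therefore $W_1 \setminus H_2 \subseteq W_2$, which we also assume.

By heredity, a cycle $c \in \Cy{W_1}$ has either all or none of its vertices in $H_2$. In the first case $s(c)$ and all powers of $c$ are $\rho_2$-related to $0$. The second case occurs exactly when $c \in \Cy{W_2}$, and then $(c^m, s(c)) \in \rho_2$ if and only if $f_2(c) \mid m$. This gives the third condition.
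\end{proof}

\begin{thebibliography}{99}

\bibitem{AMM} M. Anagnostopoulou-Merkouri, Z. Mesyan, J. D. Mitchell, Properties of congruence lattices of graph inverse semigroups, arXiv:2108.08277.

\bibitem{AshHall} C. J. Ash, T. E. Hall, Inverse semigroups on graphs, {\it Semigroup Forum} {\bf 11} (1975), 140--145.

\bibitem{ELM} L. Elliott, A. Levine, J. D. Mitchell, E-disjunctive inverse semigroups, arXiv:2405.19825.

\bibitem{GG} C. Gil Canto, D. Gon\c{c}alves, Representations of relative Cohn path algebras, arXiv:1806.03077.

\bibitem{GLR} D. Gon\c{c}alves, H. Li, D. Royer, Faithful representations of graph algebras via branching systems, arXiv:1412.3558.

\bibitem{GR} D. Gon\c{c}alves, D. Royer, On the representations of Leavitt path algebras, {\it J. Algebra} {\bf 333} (2011), 258--272; arXiv:1006.2797.

\bibitem{Howie} J. M. Howie, {\it Fundamentals of semigroup theory}, Clarendon Press, Oxford (1995).

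\bibitem{JonesLawson} D. G. Jones, M. V. Lawson, Graph inverse semigroups: their characterization and completion, {\it J. Algebra} {\bf 409} (2014), 444--473.

\bibitem{Lawson} M. V. Lawson, {\it Inverse semigroups: the theory of partial symmetries}, World Scientific, Singapore (1998).

\bibitem{LuoWang} Y. Luo, Z. Wang, On lattice of congruences on graph inverse semigroups, arXiv:2006.15745.

\bibitem{LuoWangWei} Y. Luo, Z. Wang, J. Wei, Distributivity in congruence lattices of graph inverse semigroups, arXiv:2303.15797.

\bibitem{MeakinWang} J. Meakin, Z. Wang, Graph inverse semigroups and Leavitt path algebras, arXiv:1911.00590.

\bibitem{MesyanMitchell} Z. Mesyan, J. D. Mitchell, The structure of a graph inverse semigroup, {\it Semigroup Forum} {\bf 93} (2016), 111--130.

\bibitem{Wang} Z.-P. Wang, Congruences on graph inverse semigroups, {\it J. Algebra} {\bf 534} (2019), 51--64. Statement numbers refer to arXiv:1806.10721.

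\end{thebibliography}
\end{document}
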